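\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmn}{\mathrm{n}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\kr}{k_{\mathrm r}}
\newcommand{\kc}{k_{\mathrm c}}
\newcommand{\ki}{k_{\mathrm i}^-}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}\ }
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the instability index theorem for quadratic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
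\maketitle

\begin{abstract}
The instability index theorem of Bronski, Johnson, and Kapitula counts the
unstable eigenvalues of a quadratic operator pencil, together with its
imaginary eigenvalues of negative Krein signature, in terms of the negative
indices of the coefficients. We prove it using only linear algebra and textbook
facts about compact operators. The count is immediate once the root vectors are
known to be complete, and completeness follows from looking at the largest term
of the sequence $r^k\|T^kx\|$, where $T$ is a resolvent of the linearized
problem. The argument gives an exact formula with no hypothesis on the kernel,
and it applies to unbounded coefficients without an auxiliary rescaling
operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Small perturbations of a traveling wave of a second-order in time Hamiltonian
equation, seen in the frame of the wave, obey an equation of the form
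\[
C\partial_t^2u+B\partial_tu+Au=0.
\]
Here $A$ and $C$ are self-adjoint on a Hilbert space $X$, and $B$ is
skew-symmetric. The growth rates of the perturbations are the eigenvalues of the
quadratic pencil
\[
P(\lambda)=A+\lambda B+\lambda^2C.
\]
They can seldom be computed, so one tries to count the dangerous ones by means
of the conserved energy
\begin{equation}\label{e:energy}
h(u,v)=\ip{Au}{u}+\ip{Cv}{v},\qquad v=\partial_tu.
\end{equation}

Let $\kr$ and $\kc$ be the numbers of real and of nonreal eigenvalues in the
open right half-plane, with algebraic multiplicity. Let $\ki$ be the total
negative Krein index of the nonzero imaginary eigenvalues (see
Section~\ref{s:main}), and let $\rmn(\cdot)$ denote the number of negative
eigenvalues. Suppose that $\rmn(A)$ and $\rmn(C)$ are finite, that
$\ker C=\{0\}$, and that
\begin{enumerate}
\item[(i)] $B$ maps $\ker A$ into $(\ker A)^\perp$;
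\item[(ii)] the Hermitian matrix $\mathbf D=(C-BA^{-1}B)|_{\ker A}$ is invertible.
\end{enumerate}
Under compactness assumptions that make the spectrum discrete, Bronski, Johnson,
and Kapitula \cite[Theorem~3.1]{BJK} showed that
\begin{equation}\label{e:index}
\kr+\kc+\ki=\rmn(A)+\rmn(C)-\rmn(\mathbf D).
\end{equation}
The purpose of this paper is to give a short and self-contained proof of this
theorem.

We first recall how such formulas have been proved. For matrices one decomposes
the energy over the root spaces, as in MacKay \cite{MacKay}; a graphical proof
is given in \cite{KM}. In infinite dimensions the difficulty is to show that the
eigenvalues account for \emph{every} negative direction of the energy.
Shkalikov \cite{Shk} did this with the theory of Pontryagin spaces, and obtained
\eqref{e:index} for invertible $A$. The counts for first-order Hamiltonian
systems in \cite{CP,LZ} rest on Pontryagin's invariant subspace theorem, which
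is proved in \cite{CP} through Schauder's fixed point theorem. The theory of Lin
and Zeng \cite{LZ} also allows essential spectrum and a degenerate kernel; see
\cite{KKS,Pel} for earlier counts. Binding and Browne \cite{BB} treated linear
pencils by perturbation theory and a homotopy of eigencurves (see the account in
\cite{KB}). H\u{a}r\u{a}gu\c{s} and Kapitula \cite{HK} carried the matrix
argument over to operators under additional hypotheses, related to Keldysh's
theorem, which guarantee that the root vectors are complete. Those hypotheses
were not available in \cite{BJK}. There the generalized kernel is projected out,
the operators are approximated by matrices, and a limit is taken in the count.

We return to the matrix argument and supply completeness directly. The
completeness statement is known: it belongs to the theory of compact
self-adjoint operators in Pontryagin spaces \cite[Chapter~4, \S2]{AI}, and it is
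quoted from there for a similar purpose in \cite[Appendix~B]{Yas}. The
contribution here is a proof of it whose main step is the two estimates
\eqref{e:est1} and \eqref{e:est2}. They combine two old ideas. One is the
identity $\ip{T^kx}{T^kx}=\ip{x}{T^{2k}x}$, which explains why the norm of a
self-adjoint operator is its spectral radius, and which Lax \cite{Lax} used for
symmetrizable operators. The other is the maximal term of a power series, from
Wiman--Valiron theory. We have not found this combination in the literature. The
resulting proof of \eqref{e:index} needs no invariant subspace or fixed point
theorem, no perturbation theory of eigenvalues, no limit of eigenvalue counts,
and no removal of the kernel.

Section~\ref{s:complete} proves completeness for a linear pencil.
Section~\ref{s:main} deduces \eqref{e:index} when $B$ and $C$ are bounded, which
includes the rescaled pencil whose eigenvalues are counted in \cite{BJK}.
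Section~\ref{s:unbounded} applies the same proof directly to unbounded $B$ and
$C$. In each section the argument comes first, and its conclusion is then
recorded as a lemma or theorem.

\section{Preliminary result: the root vectors are complete}\label{s:complete}

\noindent\textbf{Notation:} Hilbert spaces are complex, and inner products are
linear in the first argument. For a symmetric operator $W$ and a subspace $E$ of
its domain, $W|_E$ is the form $\ip{W\cdot}{\cdot}$ on $E$. Its negative index
$\rmn(W|_E)$ is the largest dimension of a subspace of $E$ on which it is
negative definite. A continuous form has the same negative index on a dense
subspace as on the whole space, since a basis of a finite-dimensional negative
subspace can be perturbed slightly.

We use the following standard facts about a compact operator $T$ on a Hilbert
space $H$ (see, e.g., \cite{RN}). Its nonzero spectrum consists of eigenvalues,
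which can accumulate only at zero. For $\nu\ne0$ and large $s$, the generalized
eigenspace $\ker(T-\nu)^s$ is finite-dimensional and independent of $s$, and
\begin{equation}\label{e:riesz}
H=\ker(T-\nu)^s\oplus\ran(T-\nu)^s.
\end{equation}
If $T$ has no nonzero eigenvalue, then $\|T^k\|^{1/k}\to0$ by the spectral
radius formula.

\medskip

In this section we consider a linear pencil $L+\lambda K$ on $H$ such that
\begin{equation}\label{e:LK}
L^*=L,\qquad K^*=-K,\qquad L-I\text{ and }K\text{ are compact},\qquad \ker K=\{0\}.
\end{equation}
A Jordan chain at $\lambda$ is a finite sequence $w_0,w_1,\dots$ with
\begin{equation}\label{e:linchain}
Lw_j+K(\lambda w_j+w_{j-1})=0.
\end{equation}
In all chains, terms with negative index are zero, and leading zeros are
allowed. The members of chains at $\lambda$ are the \emph{root vectors}, and
they form the root space $E_\lambda$.

The following observation will be used twice:
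\begin{equation}\label{e:star}
\text{no sequence of unit vectors satisfies both }\ Ky_j\to0\ \text{ and }\ \ip{Ly_j}{y_j}\to0.
\end{equation}
Indeed, if $Ky_j\to0$, then every weak limit point of $(y_j)$ lies in $\ker K$,
so $y_j\to0$ weakly. Since $L-I$ is compact, $\ip{Ly_j}{y_j}\to1$.

\step{The resolvent}
Each $L+\lambda K$ is a compact perturbation of $I$, so it is invertible unless
it has a kernel. Suppose that $L+jK$ had a unit null vector $y_j$ for every
$j=1,2,\dots$. Then $Ky_j=-Ly_j/j\to0$. Also $\ip{Ly_j}{y_j}=-j\ip{Ky_j}{y_j}$
is both real and imaginary, so it is zero. This contradicts \eqref{e:star}.
Hence $G=L+\mu K$ is invertible for some $\mu$, and
\[
L+\lambda K=G\bigl(I+(\lambda-\mu)T\bigr),\qquad T=G^{-1}K.
\]
The operator $T$ is compact and injective, so the eigenvalues of the pencil have
no finite accumulation point. We may therefore choose $\mu$ purely imaginary,
and then $G$ is self-adjoint.

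For $\lambda\ne\mu$ put $\nu=1/(\mu-\lambda)$. Equation \eqref{e:linchain}
becomes $(T-\nu)w_j=\nu Tw_{j-1}$. Since $T$ is invertible on its generalized
eigenspace at $\nu$, that space is exactly $E_\lambda$. Under this
correspondence $-\bar\lambda$ goes to $-\bar\nu$.

Both $GT=K$ and $LT=K-\mu KG^{-1}K$ are skew-adjoint. Thus, for $W=G$ or $W=L$,
and for all $\nu\in\mathbb C$,
\begin{equation}\label{e:skew}
\ip{W(T-\nu)x}{y}=-\ip{Wx}{(T+\bar\nu)y}.
\end{equation}
If $\lambda'\ne-\bar\lambda$, then $T+\bar\nu$ is invertible on $E_{\lambda'}$,
while a power of $T-\nu$ annihilates $E_\lambda$. By \eqref{e:skew}, these two
root spaces are $L$-orthogonal.

\step{Completeness}
Let
\[
M=\{x\in H:\ \ip{Gx}{w}=0\text{ for every root vector }w\}.
\]
As $G$ is invertible, the root vectors span a dense subspace if $M=\{0\}$. The
space $M$ is closed, and it is $T$-invariant by \eqref{e:skew}. Suppose that
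$x\in M$ and $Tx=\nu x$ with $\nu\ne0$. Then $Gx$ is orthogonal to
$\ran(T+\bar\nu)^s$ by \eqref{e:skew}, and to $\ker(T+\bar\nu)^s$ because
$x\in M$. So $x=0$ by \eqref{e:riesz}. Hence the restriction of $T$ to $M$ has
no nonzero eigenvalue, and
\[
r^k\|T^kx\|\to0\quad\text{as }k\to\infty,\qquad\text{for all }x\in M,\ r>0.
\]

Now suppose that $M$ contains a unit vector $x$. For $r>0$ choose $k=k(r)\ge0$
at which $r^k\|T^kx\|$ is largest, and put
\[
m=r^k\|T^kx\|,\qquad y_r=T^kx/\|T^kx\|.
\]
The terms with indices $k+1$, $2k$, and $1$ are at most $m$. The first of these
facts gives
\begin{equation}\label{e:est1}
\|Ky_r\|\le\|G\|\,\|Ty_r\|\le\frac{\|G\|}{r}.
\end{equation}
By \eqref{e:skew} we have $\ip{LT^kx}{T^kx}=\pm\ip{Lx}{T^{2k}x}$, so the other
two give
\begin{equation}\label{e:est2}
|\ip{Ly_r}{y_r}|\le\frac{\|L\|\,\|T^{2k}x\|}{\|T^kx\|^2}
\le\frac{\|L\|\,m\,r^{-2k}}{m^2\,r^{-2k}}
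=\frac{\|L\|}{m}\le\frac{\|L\|}{r\|Tx\|}.
\end{equation}
Since $Tx\ne0$, letting $r\to\infty$ contradicts \eqref{e:star}. Therefore
$M=\{0\}$, and we have proved the following.

\begin{lemma}\label{l:complete}
Assume \eqref{e:LK}. The eigenvalues of $L+\lambda K$ have no finite
accumulation point. The root spaces are finite-dimensional and linearly
independent, and their span is dense in $H$. The spaces $E_\lambda$ and
$E_{\lambda'}$ are $L$-orthogonal unless $\lambda'=-\bar\lambda$.
\end{lemma}

\section{Main result: the index formula}\label{s:main}

In this section we assume that
\begin{enumerate}
\item[(a)] $A$ is self-adjoint with compact resolvent, and $\rmn(A)<\infty$;
\item[(b)] $B$ and $C$ are bounded, with $B^*=-B$ and $C^*=C$;
\item[(c)] $\ker C=\{0\}$ and $\rmn(C)<\infty$.
\end{enumerate}
A Jordan chain of $P$ at $\lambda$ is a finite sequence in $\dom A$ with
$P(\lambda)u_j+P'(\lambda)u_{j-1}+Cu_{j-2}=0$ (see \cite{Mar}). Equivalently,
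\begin{equation}\label{e:chain}
v_j=\lambda u_j+u_{j-1},\qquad Au_j+Bv_j+C(\lambda v_j+v_{j-1})=0.
\end{equation}
Let $\calE_\lambda$ be the space of all pairs $(u_j,v_j)$ arising in this way.
By \eqref{e:chain} and (c), a pair determines the pairs that precede it, so
$\dim\calE_\lambda$ is the algebraic multiplicity of $\lambda$. With $h$ as in
\eqref{e:energy}, the negative Krein indices are
\[
\ki(\lambda)=\rmn(h|_{\calE_\lambda}),\qquad
\ki=\sum_{\lambda\in\rmi\mathbb R\setminus\{0\}}\ki(\lambda).
\]
This is the definition in \cite{BJK}, where $h$ is written as the form of
$\operatorname{diag}(A,C^{-1})$ in the variables $(u,Cv)$.

\step{Normalization}
Let $\Pi$ be the orthogonal projection onto $\ker A$, and let $\Lambda=|A|+\Pi$.
Define $\wt P(\lambda)=\wt A+\lambda\wt B+\lambda^2\wt C$ by
\[
\wt A=\sgn A,\qquad \wt B=\Lambda^{-1/2}B\Lambda^{-1/2},\qquad
\wt C=\Lambda^{-1/2}C\Lambda^{-1/2},
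\]
where $\sgn0=0$. Then $\wt P(\lambda)\Lambda^{1/2}u=\Lambda^{-1/2}P(\lambda)u$
for $u\in\dom A$, and:
\begin{enumerate}
\item[(N1)] $\wt A-I$, $\wt B$, and $\wt C$ are compact, with the same symmetries as $A$, $B$, and $C$;
\item[(N2)] $\ker\wt C=\{0\}$, $\rmn(\wt C)=\rmn(C)$, and $\rmn(\wt A)=\rmn(A)$;
\item[(N3)] $\wt u_j=\Lambda^{1/2}u_j$ is a bijection between the chains of $P$ and those of $\wt P$, and it preserves the energy.
\end{enumerate}
The first two properties hold because $\wt A-I$ has finite rank and
$\Lambda^{-1/2}$ is compact and injective, with dense range. In (N3) only
surjectivity needs comment. For a chain of $\wt P$, the vectors $\wt A\wt u_j$
and $(\wt A-I)\wt u_j$ lie in $\ran\Lambda^{-1/2}$. So does $\wt u_j$, and hence
$\Lambda^{-1/2}\wt u_j\in\dom A$. Finally, $P(\lambda)\Lambda^{-1}$ is a compact
perturbation of $I$, so the spectrum of $P$ consists of eigenvalues.

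\step{Linearization}
Put $R=|\wt C|^{1/2}$ and $\Sigma=\sgn\wt C$, so that
$\wt C=\Sigma R^2=R\Sigma R$. On $H=X\times X$ let
\[
L=\begin{pmatrix}\wt A&0\\0&\Sigma\end{pmatrix},\qquad
K=\begin{pmatrix}\wt B&\Sigma R\\-\Sigma R&0\end{pmatrix}.
\]
By (N1) and (N2), $\Sigma-I$ has finite rank, and $\Sigma R$ is self-adjoint,
compact, and injective. Hence \eqref{e:LK} holds, and
\begin{equation}\label{e:nL}
\rmn(L)=\rmn(A)+\rmn(C).
\end{equation}
For $w_j=(\wt u_j,z_j)$, the second row of \eqref{e:linchain} says that
$z_j=R\wt v_j$, where $\wt v_j=\lambda\wt u_j+\wt u_{j-1}$. The first row is then
\eqref{e:chain} for $\wt P$. By (N3), the map
$(u,v)\mapsto w=(\Lambda^{1/2}u,R\Lambda^{1/2}v)$ is therefore an isomorphism of
$\calE_\lambda$ onto $E_\lambda$, and $\ip{Lw}{w}=h(u,v)$.

\step{The count}
Group the root spaces into blocks: $E_\lambda$ for imaginary $\lambda$, and
$E_\lambda\oplus E_{-\bar\lambda}$ for $\operatorname{Re}\lambda>0$. By
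Lemma~\ref{l:complete} the blocks are mutually $L$-orthogonal and have dense
span. So $\rmn(L)$ is the sum of the negative indices of $L$ on the blocks.

Consider a block $E_\lambda\oplus E_{-\bar\lambda}$ with
$\operatorname{Re}\lambda>0$. A vector in it that is $L$-orthogonal to the block
is $L$-orthogonal to all root vectors. It thus lies in $\ker L\subset E_0$, and
so it is zero. Hence the form is nondegenerate on the block, with some signature
$(n_+,n_-)$. The form vanishes on each of the two summands, so each has
dimension at most $\min(n_+,n_-)$. Their dimensions add up to $n_++n_-$, which
forces $n_-=\dim E_\lambda$. Summing over all blocks and using \eqref{e:nL}, we
obtain
\begin{equation}\label{e:general}
\kr+\kc+\ki+\rmn(h|_{\calE_0})=\rmn(A)+\rmn(C).
\end{equation}

\step{The origin}
Now assume (i) and (ii), with $A^{-1}$ the inverse of $A$ on $(\ker A)^\perp$.
The first three chain equations at $\lambda=0$ are
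\[
Au_0=0,\qquad Au_1+Bu_0=0,\qquad Au_2+Bu_1+Cu_0=0.
\]
By (i), the first two are solved by $u_0=a$ and $u_1=b-A^{-1}Ba$, with
$a,b\in\ker A$ arbitrary. Projecting the third onto $\ker A$ and using (i) again
gives $\mathbf Da=0$, so $a=0$ by (ii). Thus a chain with $u_0\ne0$ has at most
two terms, and
\[
\calE_0=\{(b-A^{-1}Ba,\,a):\ a,b\in\ker A\}.
\]
On this space
\[
h=\ip{A^{-1}Ba}{Ba}+\ip{Ca}{a}=\ip{(C-BA^{-1}B)a}{a},
\]
so $\rmn(h|_{\calE_0})=\rmn(\mathbf D)$. This completes the proof of the main
result.

\begin{theorem}\label{t:index}
Assume {\rm(a)--(c)}. The spectrum of $P$ consists of eigenvalues of finite
algebraic multiplicity, with no finite accumulation point, and
\[
\kr+\kc+\ki=\rmn(A)+\rmn(C)-\rmn(h|_{\calE_0}).
\]
If {\rm(i)} and {\rm(ii)} hold as well, then
\[
\kr+\kc+\ki=\rmn(A)+\rmn(C)-\rmn\bigl((C-BA^{-1}B)|_{\ker A}\bigr).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem~3.1]{BJK} the coefficients may be unbounded, but there is
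assumed to be a positive operator $S$ for which $S^{-1}BS^{-1}$ and
$S^{-1}CS^{-1}$ are compact and $S^{-1}AS^{-1}$ has compact resolvent. The
eigenvalues and negative indices are identified there with those of the pencil
$S^{-1}P(\lambda)S^{-1}$. That pencil satisfies (a)--(c), and the substitution
$u\mapsto Su$ preserves the chain equations, the energy, condition (i), and the
form $\mathbf D$. Thus Theorem~\ref{t:index} contains the theorem of \cite{BJK}.
The first formula, which needs neither (i) nor (ii), is the analogue for
discrete spectrum of the count in \cite{LZ}.
\end{remark}

\begin{remark}
If $\lambda$ is imaginary and semisimple, then $\calE_\lambda$ consists of the
pairs $(u,\lambda u)$ with $P(\lambda)u=0$. On these,
$h=\ip{(A-\lambda^2C)u}{u}=-\ip{\lambda P'(\lambda)u}{u}$, which gives the
alternative expression for $\ki(\lambda)$ in \cite{BJK}. In the presence of
Jordan chains the definition through $h$ must be used. For example, the scalar
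pencil $(\lambda-\rmi)^2$ has $\ki=1=\rmn(A)+\rmn(C)$, although $P'(\rmi)=0$.
\end{remark}

\section{Application to pencils with unbounded coefficients}\label{s:unbounded}

The boundedness of $B$ and $C$ was used only in the normalization step. We now
carry out that step for the original, unbounded pencil, without the operator
$S$. We keep (a) and replace (b) by
\begin{enumerate}
\item[(b$'$)] $B$ is skew-symmetric and $C$ is symmetric on $\dom A$, and
$B\Lambda^{-1}$ and $C\Lambda^{-1}$ are compact.
\end{enumerate}
For coefficients defined on $\dom A$, this is the other compactness hypothesis
of \cite[Theorem~3.1]{BJK}, namely that of \cite[Lemma~2.1]{BJK}. Up to sign and
bounded terms of finite rank, the operators appearing there are the adjoints of
$B\Lambda^{-1}$ and $C\Lambda^{-1}$.

\step{Compactness}
Let $Q_N$ be the spectral projection of $\Lambda$ for $[0,N]$, which has finite
rank. If $Z$ is symmetric or skew-symmetric on $\ran Q_N$, then on this space
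$\Lambda^{-1/2}Z\Lambda^{-1/2}$ is normal and is similar to $Z\Lambda^{-1}$. Its
norm equals its spectral radius, which gives the Heinz-type inequality
\begin{equation}\label{e:heinz}
\|\Lambda^{-1/2}Z\Lambda^{-1/2}\|\le\|Z\Lambda^{-1}\|.
\end{equation}
Let $Y$ be $B$ or $C$, and put $Y_N=Q_NYQ_N$. By (b$'$),
$Y_N\Lambda^{-1}=Q_N(Y\Lambda^{-1})Q_N$ tends to $Y\Lambda^{-1}$ in norm.
Applying \eqref{e:heinz} to $Y_N-Y_{N'}$ shows that
$\Lambda^{-1/2}Y_N\Lambda^{-1/2}$ converges in norm to a compact operator
$\wt Y$. It has the same symmetry as $Y$, and
\begin{equation}\label{e:tilde}
\wt Y\Lambda^{1/2}u=\Lambda^{-1/2}Yu,\qquad u\in\dom A.
\end{equation}
This defines $\wt B$ and $\wt C$ and proves (N1). It also shows that the form of
$C$ extends continuously to the energy space $V=\dom\Lambda^{1/2}$. Assumption
(c) is to be read on this space:
\begin{enumerate}
\item[(c$'$)] the form of $C$ on $V$ is nondegenerate and has finite negative
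index, denoted $\rmn(C)$.
\end{enumerate}
This gives (N2).

\step{Jordan chains}
By \eqref{e:tilde}, chains of $P$ give chains of $\wt P$ with the same energy.
For the converse it is enough, by induction along the chain, to show that
\[
\wt P(\lambda)\wt u=\Lambda^{-1/2}f,\quad f\in X,\qquad\text{implies}\qquad
\wt u\in\Lambda^{1/2}\dom A.
\]
Write $P(\lambda)=\Lambda+Z+F$, where $Z=\lambda(B-B_N)+\lambda^2(C-C_N)$ and
$F$ is bounded. Correspondingly,
$\wt P(\lambda)=I+\wt Z+\Lambda^{-1/2}F\Lambda^{-1/2}$. Take $N$ so large that
$\|Z\Lambda^{-1}\|<1$ and $\|\wt Z\|<1$, and put $g=f-F\Lambda^{-1/2}\wt u$. The
first bound provides $u\in\dom A$ with $(\Lambda+Z)u=g$. Both $\wt u$ and
$\Lambda^{1/2}u$ then solve $(I+\wt Z)x=\Lambda^{-1/2}g$, so they are equal by
the second bound. This proves (N3). The rest of Section~\ref{s:main} applies
without change, and we obtain the following.

\begin{theorem}\label{t:unbounded}
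Under {\rm(a)}, {\rm(b$'$)}, and {\rm(c$'$)}, all conclusions of
Theorem~\ref{t:index} hold for the pencil $P(\lambda)$ with domain $\dom A$.
\end{theorem}

\begin{remark}
Condition (c$'$) follows from (c), with the same value of $\rmn(C)$, if $C$ is
bounded, or if $C$ is self-adjoint and has $\dom A$ as a form core. In general
$\rmn(C)$ does have to be computed on $V$. On $L^2(0,\pi)$ take $A=\partial_x^4$
with clamped ends, $B=0$, and $C=-\partial_x^2-\frac12$ with Neumann conditions.
Then $h$ is positive definite on $V\times V$, so $\kr+\kc+\ki=0$, although $C$
has a negative eigenvalue. In \cite{BJK} the corresponding convention is the
identification of $\rmn(C)$ with $\rmn(S^{-1}CS^{-1})$.
\end{remark}

\begin{remark}
For a periodic wave $U$ of speed $c$ of the ``good'' Boussinesq equation with
nonlinearity $f$, the pencil of \cite[Section~4.2]{BJK} acts on periodic
functions of mean zero, and has
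\[
A=-\partial_x\bigl(-\partial_x^2+1-c^2-f'(U)\bigr)\partial_x,\qquad
B=-2c\,\partial_x,\qquad C=I.
\]
Here $A$ is a fourth-order elliptic operator that is bounded below, and $B$ has
order one. So Theorem~\ref{t:unbounded} applies to this pencil as it stands.
\end{remark}

\end{document}
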